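\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}
\title[Quotients by the special affine group]{A short proof of rationality for
large linear quotients by the special affine group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a generically free indecomposable representation of
$G=\SL_n(\CC)\ltimes\CC^n$. Bogomolov, B\"ohning and Graf von Bothmer proved
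that $V/G$ is rational once $\dim V$ exceeds a constant depending only on $n$.
We give a short proof, which needs neither Severi--Brauer varieties nor any
classification of representations, and which shows that
$\dim V\ge 2n^2(n+1)^4$ is enough (Theorem \ref{tMain}).
\end{abstract}
\maketitle

\section{Introduction}\label{sIntroduction}

Rationality of a linear quotient $V/G$ is usually much harder to establish than
stable rationality. For the special affine group $G=\SL_n(\CC)\ltimes\CC^n$,
Bogomolov, B\"ohning and Graf von Bothmer obtained rationality for all
generically free indecomposable $V$ of large dimension
\cite[Theorem 6.1]{BBB11}. Their proof is the only one we know of. It draws on
Severi--Brauer varieties and Amitsur's theorem, the tables of
$\SL_n(\CC)$-representations with noncentral generic stabilizer, homogeneous
vector bundles of small rank on $\mathbb{P}^{n-1}$, the Littlewood--Richardson
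rule, and a structure theory for filtered $G$-representations.

We prove the same theorem without any of these tools, cf.\ Theorem \ref{tMain}.
The point is to measure $V$ by the single number $\dim\fu V$, where $\fu$ is the
Lie algebra of the translations. A rank estimate shows that $V$ is generically
free whenever this number exceeds an explicit constant (Section \ref{sFree}). We
then divide $V$ by a subrepresentation of $\fu V$ which is maximal subject to
preserving that inequality. If the subrepresentation is large, rationality
follows from stable rationality. If it is small, the quotient is a two-step
extension with large irreducible kernel (Section \ref{sLarge}), and for these we
write down a rational variety meeting the general orbit once
(Section \ref{sTwoStep}).

The plan of looking for generically free quotients, and of treating two-step
extensions separately, is taken from \cite{BBB11}, but no result of that paper is
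used. We quote two standard facts, (C) and (D) below: $G$ is special, and the
no-name lemma. Both also enter \cite{BBB11}. The dimension count in
Lemma \ref{lRank} goes back to Andreev and Popov \cite{An-Po}. Bounding fixed
spaces by means of several conjugates of one element is likewise a known method
for simple groups, see \cite[\S 1]{Ga-Gu} and \cite[\S 4]{Ger}; we use a crude
form of it which also applies to $G$. We do not discuss the supplementary
criterion \cite[Theorem 5.3]{BBB11} for two-step extensions of arbitrary size.

\section{Preliminaries}\label{sPreliminaries}

The ground field is $\CC$, and representations are algebraic and finite
dimensional. We write $L=\SL_n(\CC)$, $U=\CC^n$ and $G=L\ltimes U$, denote the
Lie algebras by $\fl$, $\fu$, $\fg$, and put
\[
d=\dim G=n^2+n-1,\qquad c=2d^2 .
\]

\begin{itemize}
\item[(A)]
If $V$ is a representation of a connected group and $\fa$ is an ideal of its Lie
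algebra, then $\fa V$ denotes the subrepresentation spanned by all $Xv$ with
$X\in\fa$, $v\in V$. A $G$-representation with $\fu V=0$ is just an
$L$-representation, and so is completely reducible. Every irreducible
$G$-representation has $\fu V=0$, since the fixed space $V^U$ of the normal
unipotent subgroup $U$ is nonzero and $G$-stable.

\item[(B)]
By $V/G$ we mean any variety with function field $\CC(V)^G$. A \emph{section} of
$V$ is an irreducible locally closed subvariety $\Sigma\subset V$ such that the
action map $G\times\Sigma\to V$ is injective and has dense image. In
characteristic zero such a map is birational, so $V/G$ is birational to $\Sigma$.

\item[(C)]
A representation is \emph{generically free} if the vectors in a dense open subset
have trivial stabilizer. The group $G$ is special in the sense of Serre, being an
extension of the special groups $L$ and $U$ \cite[\S 4]{Se}. Hence every
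generically free $G$-representation has a section \cite[\S\S 2.5, 2.6]{Po-Vi}.
This has the following familiar consequence.

\begin{lemma}\label{lQuotient}
Let $K\subset V$ be a $G$-subrepresentation such that $V'=V/K$ is generically
free. If $V'/G$ is rational, or if $\dim K\ge d$, then $V/G$ is rational.
\end{lemma}

\begin{proof}
Let $\Sigma'$ be a section of $V'$. Its preimage in $V$ is a section of $V$, and
is isomorphic to $\Sigma'\times K$. This settles the first case. For the second,
note that $G$ is a rational variety, so that $\Sigma'\times\CC^d$ is birational
to $\Sigma'\times G$, hence to the vector space $V'$.
\end{proof}

\item[(D)]
We use the no-name lemma \cite{Bo-Ka} in its formulation by covariants
\cite[Theorem 2.3, (1)$\Rightarrow$(2)]{Do}; see also \cite[Lemma 7.4]{Re}.
\emph{Let $Q$ and $H$ be representations of a linear algebraic group, and suppose
that the stabilizer of a general point of $Q$ acts trivially on $H$. Then there
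are $\dim H$ equivariant rational maps $Q\dashrightarrow H$ whose values at a
general point of $Q$ form a basis of $H$.}
\end{itemize}

\section{Generically free representations}\label{sFree}

In this section and the next we assume $n\ge2$. One estimate will control the
generic stabilizers of both $G$ and $L$.

\begin{lemma}\label{lRank}
Let $\Gamma$ be a connected linear algebraic group of dimension at most $d$. Let
$W$ be a $\Gamma$-representation with $\dim\fa W>c$ for every nonzero ideal $\fa$
of $\mathrm{Lie}(\Gamma)$. Then the stabilizer of a general vector of $W$ lies in
the centre $Z(\Gamma)$.
\end{lemma}

\begin{proof}
Let $g\in\Gamma$ be noncentral, and let $r$ be the rank of $g-1$ on $W$. Since
$\Gamma$ is connected, there is an $X\in\mathrm{Lie}(\Gamma)$ with
$Y:=\mathrm{Ad}(g)X-X\ne0$. As an operator on $W$,
\[
Y=(g-1)Xg^{-1}+X(g^{-1}-1),
\]
so $Y$ and all its conjugates have rank at most $2r$. These conjugates span a
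nonzero ideal $\fa$, and at most $d$ of them are needed to span it. Therefore
\[
2d^2=c<\dim\fa W\le 2rd ,
\]
that is, $r>d$. Thus the fixed space of every noncentral element has codimension
greater than $\dim\Gamma$. It follows that
\[
\{(g,w)\in(\Gamma\setminus Z(\Gamma))\times W \mid gw=w\}
\]
has dimension less than $\dim W$, and so does not dominate $W$.
\end{proof}

\begin{corollary}\label{cFree}
\leavevmode
\begin{itemize}
\item[(a)] A $G$-representation $V$ with $\dim\fu V>c$ is generically free.
\item[(b)] In an $L$-representation $Q$ with $\dim\fl Q>c$, the stabilizer of a
general vector is central in $L$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) A central element of $G$ commutes with $U$, so is a translation; it also
commutes with $L$, so is trivial. It now suffices to see that every nonzero ideal
$\fa\subset\fg$ contains $\fu$. Either $\fa\subset\fu$ or $[\fa,\fu]\neq0$, and in
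both cases $\fa\cap\fu\ne0$. As $\fu$ is irreducible under $L$, we get
$\fu\subset\fa$.

(b) The Lie algebra $\fl$ is simple.
\end{proof}

\section{A section for two-step extensions}\label{sTwoStep}

Let $V$ be a $G$-representation such that $U$ acts trivially on $S:=\fu V$.
Choose an $L$-stable complement $Q$ to $S$. On $V=S\oplus Q$ a translation
$u\in U$ acts by
\[
u\cdot(s,q)=(s+\beta(u,q),\,q),
\]
where $\beta\colon\CC^n\times Q\to S$ is given by the action of $\fu=\CC^n$. The
map $\beta$ is bilinear and $L$-equivariant, and its values span $S$. The
following statement takes over the role of the Severi--Brauer argument in
\cite[Proposition 4.4]{BBB11}.

\begin{proposition}\label{pSection}
Suppose that $V$ is generically free, that the stabilizer in $L$ of a general
point of $Q$ is central, and that $\dim S\ge n^2+n$. Then $V/G$ is rational.
\end{proposition}

\begin{proof}
Let $L$ act on the space $\Mat_n$ of $n\times n$ matrices by left multiplication,
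and put
\[
H=\Hom(S,\ \CC^n\oplus\Mat_n).
\]
The centre of $L$ is finite, so an element $z=\zeta\cdot\mathrm{id}$ which fixes
a general point of $Q$ fixes all of $Q$. Then
\[
z\cdot\beta(u,q)=\beta(\zeta u,q)=\zeta\,\beta(u,q)\qquad\text{for all }u,q .
\]
Thus $z$ acts by the same scalar $\zeta$ on $S$ and on $\CC^n\oplus\Mat_n$. It
therefore acts trivially on $H$, and (D) applies to $Q$ and $H$.

We claim that there is an $L$-equivariant rational map $Q\dashrightarrow H$,
written $q\mapsto(\lambda_q,\mu_q)$, such that for general $q$
\begin{itemize}
\item[(1)] $(\lambda_q,\mu_q)\colon S\to\CC^n\oplus\Mat_n$ is surjective;
\item[(2)] $u\mapsto\lambda_q(\beta(u,q))$ is an automorphism of $\CC^n$.
\end{itemize}
Indeed, fix a general $q_0\in Q$. The map $\beta(\,\cdot\,,q_0)$ is injective,
because its kernel fixes every point $(s,q_0)$ and $V$ is generically free. Since
$\dim S\ge n^2+n$, some $h\in H$ maps $\beta(\CC^n,q_0)$ isomorphically onto
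$\CC^n$ and maps a complementary subspace onto $\Mat_n$. A linear combination,
with constant coefficients, of the maps provided by (D) takes the value $h$ at
$q_0$. It satisfies the open conditions (1) and (2) at $q_0$, which proves the
claim.

Let $Q^\circ\subset Q$ be the dense open $L$-stable set on which this map is
defined and satisfies (1) and (2). Let $D$ be the set of matrices
$\mathrm{diag}(1,\dots,1,t)$ with $t\ne0$, and define
\begin{align*}
E&=\{(s,q)\in S\times Q^\circ\mid\lambda_q(s)=0\},\\
E^\circ&=\{(s,q)\in E\mid\det\mu_q(s)\ne0\},\\
\Sigma&=\{(s,q)\in E\mid\mu_q(s)\in D\}.
\end{align*}
By (1), Zariski locally on $Q^\circ$ we can complete $(\lambda_q,\mu_q)$ to a
family of linear isomorphisms $S\to\CC^n\oplus\Mat_n\oplus\CC^m$, where
$m=\dim S-n^2-n$. Hence $E^\circ$ is dense in $E$, and $\Sigma\to Q^\circ$ is
Zariski locally trivial with fibre $D\times\CC^m$. In particular $\Sigma$ is
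irreducible and rational.

It remains to check that $\Sigma$ is a section. By (2), for each
$(s,q)\in S\times Q^\circ$ the equation $\lambda_q(s+\beta(u,q))=0$ has exactly
one solution $u$. So the action map $U\times E\to S\times Q^\circ$ is bijective.
Next, $E^\circ$ is $L$-stable and $\mu_{gq}(gs)=g\,\mu_q(s)$ for $g\in L$. Every
invertible matrix is uniquely a product of an element of $L$ and an element of
$D$, so the action map $L\times\Sigma\to E^\circ$ is bijective too. Since every
element of $G$ is uniquely of the form $ug$ with $u\in U$ and $g\in L$, the map
$G\times\Sigma\to V$ is injective, with dense image $U\cdot E^\circ$.
\end{proof}

\begin{corollary}\label{cIrreducible}
If $V$ is a $G$-representation such that $\fu V$ is irreducible of dimension
greater than $nc$, then $V/G$ is rational.
\end{corollary}

\begin{proof}
By (A), $U$ acts trivially on $S=\fu V$, so we are in the situation above. We have
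$\dim S>nc\ge n^2+n$, and $V$ is generically free by Corollary \ref{cFree}(a).
Write $Q=Q^L\oplus\fl Q$. For $q\in Q^L$ the map
$\beta(\,\cdot\,,q)\colon\CC^n\to S$ is $L$-equivariant; it vanishes because $S$
is irreducible of dimension greater than $n$. Hence $\beta$ induces a surjection
$\CC^n\otimes\fl Q\to S$, and $\dim\fl Q>c$. Corollary \ref{cFree}(b) now supplies
the remaining hypothesis of Proposition \ref{pSection}.
\end{proof}

\section{Rationality in large dimension}\label{sLarge}

We allow any $n\ge1$ again. Part (b) of the following theorem is
\cite[Theorem 6.1]{BBB11}, with an explicit constant.

\begin{theorem}\label{tMain}
Let $V$ be a representation of $G=\SL_n(\CC)\ltimes\CC^n$.
\begin{itemize}
\item[(a)] If $\dim\fu V\ge 2n^2(n+1)^3$, then $V$ is generically free and $V/G$
is rational.
\item[(b)] If $V$ is generically free and indecomposable, and
\[
\dim V\ge k(n):=2n^2(n+1)^4,
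\]
then $V/G$ is rational.
\end{itemize}
\end{theorem}

Two lemmas of linear algebra prepare the proof. The first is the only place where
indecomposability is used.

\begin{lemma}\label{lIndecomposable}
If $V$ is indecomposable and $\fu V\ne0$, then $\dim V\le(n+1)\dim\fu V$.
\end{lemma}

\begin{proof}
Choose an $L$-stable subspace $W$ with $V^U=(V^U\cap\fu V)\oplus W$. Since
$W\cap\fu V=0$, there is an $L$-stable complement $V_1$ to $W$ in $V$ which
contains $\fu V$. Both $W$ and $V_1$ are stable under $\fu$, hence under $G$, and
$V_1\neq0$. So $W=0$, that is, $V^U\subset\fu V$. The natural map
$V\to\Hom(\fu,\fu V)$ has kernel $V^U$, and the inequality follows.
\end{proof}

\begin{lemma}\label{lDichotomy}
Let $R$ be a $G$-representation such that $\dim R/I\le c$ for every nonzero
subrepresentation $I$. Then $R$ is irreducible or $\dim R\le(n+1)c$.
\end{lemma}

\begin{proof}
If $\fu R=0$ and $R$ is reducible, then $R$ is the direct sum of two nonzero
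subrepresentations. Each is the quotient of $R$ by the other, so $\dim R\le2c$.

If $\fu R\ne0$, choose an irreducible subrepresentation $I\subset\fu R$. By (A)
we have $\fu I=0$, so the action gives a surjection $\fu\otimes(R/I)\to\fu R$.
Thus $\dim I\le\dim\fu R\le nc$, and $\dim R=\dim I+\dim R/I\le(n+1)c$.
\end{proof}

\begin{remark}\label{rExamples}
Two examples show the scope of the argument.
\begin{itemize}
\item
Take $Q=\mathrm{Sym}^m\CC^n$ and $S=\mathrm{Sym}^{m+1}\CC^n$, with $\beta$ the
multiplication. Every nonzero subrepresentation of $V=S\oplus Q$ contains $S$, so
no proper quotient of $V$ is generically free. Thus Lemma \ref{lQuotient} alone
could not prove the theorem.
\item
The representations $\CC^{n+1}\oplus W$ with $\fu W=0$ are singled out as
difficult in \cite[Remark 5.4]{BBB11}. They have $\dim\fu V=n$ however large $W$
is, and part (a) makes no assertion about them.
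\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem \ref{tMain}]
A generically free $V$ has $\fu V\ne0$, so (b) follows from (a) and
Lemma \ref{lIndecomposable}. We prove (a).

If $n=1$, then $t\in G=\CC$ acts by $\exp(tX)$ for a nonzero nilpotent operator
$X$. Choose a linear form $x$ on $V$ with $y:=x\circ X\ne0$ and $y\circ X=0$. Then
$x(t\cdot v)=x(v)+t\,y(v)$ and $y(t\cdot v)=y(v)$. So $V$ is generically free, and
the rational variety $\{x=0,\ y\ne0\}$ is a section.

Let $n\ge2$. Since $d+1=n(n+1)$, the hypothesis gives
\begin{equation}\label{fSize}
\dim\fu V\ \ge\ 2(n+1)(d+1)^2\ \ge\ (n+1)c+d .
\end{equation}
Among the subrepresentations $K\subset\fu V$ of codimension greater than $c$ in
$\fu V$, choose a maximal one; the zero subspace shows that there are some. Put
\[
V'=V/K,\qquad R=\fu V'=(\fu V)/K .
\]
Both $V$ and $V'$ are generically free by Corollary \ref{cFree}(a). By the
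maximality of $K$, Lemma \ref{lDichotomy} applies to $R$ and leaves two
possibilities.
\begin{enumerate}
\item $\dim R\le(n+1)c$. Then $\dim K\ge d$ by \eqref{fSize}.
\item $R$ is irreducible and $\dim R>(n+1)c$. Then $V'/G$ is rational by
Corollary \ref{cIrreducible}.
\end{enumerate}
In either case $V/G$ is rational by Lemma \ref{lQuotient}.
\end{proof}

\end{document}
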